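\documentclass[english]{article}
\usepackage{amssymb,amsmath,babel}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\HL}{\mathcal{M}}

\begin{document}

\title{A generation criterion for elliptic operators with arbitrary scalar diffusion coefficients in $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N\ge 3$ and let $a>0$ be a measurable function on $\R^N$ such that $a$ and $1/a$ are locally bounded. We give an explicit necessary and sufficient condition on $a$ for $L=a\Delta$ to generate an analytic semigroup in $L^p(\R^N)$, $1<p<\infty$. We also determine an exponent $p_0$ such that $L$ generates an analytic semigroup for $p>p_0$ and no strongly continuous semigroup for $p<p_0$. For radial increasing coefficients of superquadratic growth the condition reduces to $p>N/(N-2)$ and $a(2x)\le Ca(x)$.
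\end{abstract}

\section{Introduction}
This paper concerns the operators
\begin{equation}\label{defL}
Lu=a(x)\Delta u
\end{equation}
in $L^p=L^p(\R^N,dx)$, where $N\ge3$ and $1<p<\infty$. Our only standing assumption is that $a$ is positive and measurable, with $a,1/a\in L^\infty_{loc}$. We denote by $L_p$ the operator $L$ on the domain
$$D_{p,max}(L)=\{u\in L^p\cap W^{2,p}_{loc}:\ Lu\in L^p\}.$$

The model coefficient is $a=1+|x|^\alpha$. For $\alpha\le2$, generation of analytic semigroups is due to Fornaro and Lorenzi \cite{FL}. Metafune and Spina \cite{MS1} proved that $L_p$ generates a contraction semigroup if $2<\alpha\le(p-1)(N-2)$, which is analytic when the last inequality is strict. In the published version \cite{MS2} the upper bound on $\alpha$ is needed only for contractivity: analyticity is obtained for all $\alpha>2$, $p>N/(N-2)$ and all locally H\"older continuous $a$ comparable to $1+|x|^\alpha$. Drifts, potentials, matrix coefficients and scale invariant operators were treated later, see \cite{MST,CRT,BGRT,SS,MOSS}. In these papers the diffusion coefficient behaves like a power of $|x|$. For bounded measurable coefficients we refer to \cite{MN}.

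Here we find all the coefficients for which $L_p$ generates an analytic semigroup. Fix $\omega\ge0$. For a cube $Q$ of side $\ell(Q)$, write $\av{f}{Q}$ for the mean of $f$ on $Q$ and set
$$b_Q(x)=\log\Big(\omega+\frac{a(x)}{\ell(Q)^2}\Big),\qquad \tau(Q)=\exp\big(-\av{b_Q}{Q}\big).$$
One may think of $\tau(Q)$ as the time needed by the diffusion to cross $Q$, truncated at $1/\omega$. If $Q$ is dyadic and $t>0$, let
$$F(Q,t)=\{y\in Q:\ \tau(P)\le t\ \text{ for every dyadic cube $P$ with } y\in P\subset Q\}.$$
Our first condition is
\begin{equation}\tag{$B_\omega$}
\sup_Q\ \av{\,|b_Q-\av{b_Q}{Q}|\,}{Q}<\infty,
\end{equation}
the supremum being over all cubes. Thus $(B_0)$ means that $\log a\in BMO$. The second is that, for some $C$, all dyadic $Q$ and all $t>0$ with $\omega t\le1/C$,
\begin{equation}\tag{$T_{p,\omega}$}
\int_Q\Big(\int_{F(Q,t)}\frac{a(y)^{-p'}}{|x-y|^{N-2}}\,dy\Big)^pdx\le C\,t^p\int_{F(Q,t)}a(y)^{-p'}dy .
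\end{equation}

The main result, Theorem \ref{main}, states that \emph{$L_p$ generates an analytic semigroup if and only if $(B_1)$ and $(T_{p,1})$ hold, and a bounded analytic semigroup if and only if $(B_0)$ and $(T_{p,0})$ hold.} Moreover, if $L_p$ generates any strongly continuous semigroup, then $L_r$ generates an analytic one for $p<r<\infty$. Hence there is a critical exponent $p_0$, which is computed in Corollary \ref{critical}. At $p=p_0$ a non-analytic semigroup may exist, and we do not characterize when this happens.

In Section \ref{examples} we deduce that the range $p>N/(N-2)$ holds for every coefficient which is constant up to a bounded factor on each dyadic annulus. On the other hand, $e^{|x|}\Delta$ and $(1+|x|^2)^2(1+x_1^2)\Delta$ are generators for no $1<p<\infty$.

As in \cite{CRT,BGRT}, we divide the resolvent equation by $a$ and study the Schr\"odinger operator with potential $V=\lambda/a$. The resolvent estimate is dual to $\|Vu\|_{p'}\le C\|Vu-\Delta u\|_{p'}$, which Shen \cite{Sh} and Auscher and Ben Ali \cite{AB} proved for nonnegative $V$ in the reverse H\"older class of exponent $p'$. This class contains $(1+|x|^\alpha)^{-1}$ only if $\alpha<N/p'$, and the truncation to $F(Q,t)$ is what allows us to go beyond it. Our local estimates in Section \ref{solv} follow \cite{AB}. The form of $(T_{p,\omega})$ is that of the Kerman--Sawyer condition for trace inequalities \cite{KS}. Its necessity is proved with oscillating test functions, a familiar tool against analyticity (see \cite{Pe} and its references); here the phase is the Bessel potential of a truncation of $1/a$.

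\medskip
{\bf Notation.} We write $m=1/a$ and $q=p'$. Cubes are half-open with sides parallel to the axes, $Q_0=[0,1)^N$, $kQ$ is the concentric dilate of $Q$, and $\hat Q$ is the parent of a dyadic cube $Q$. A family of dyadic cubes is a Carleson family if its members contained in any dyadic cube $R$ have measures summing to at most $C|R|$. $\HL$ is the uncentred Hardy--Littlewood maximal operator over cubes. Finally,
$$[h]_{k,s}=\sup_{x\in\R^N,\ 0<r\le1}r^k\av{|h|^s}{B(x,r)}^{1/s}.$$

\section{Preliminary considerations in $L^p$}
We recall some standard consequences of Kato's inequality \cite{Ka}. Let $V\in L^\infty_{loc}$, ${\rm Re}\,V\ge0$ and $1<s<\infty$. If $u\in L^s$ and $\Delta u=Vu$, then $|u|$ is subharmonic, hence zero. In particular $\lambda-L_p$ is injective for ${\rm Re}\,\lambda\ge0$, and no proper restriction of $L_p$ is a generator. Note that $L_p$ is densely defined and, by local elliptic regularity, closed.

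Let $\mu>0$. By the Hahn--Banach theorem and the uniqueness just stated, $(\mu+V-\Delta)C_c^\infty$ is dense in $L^s$. For $g\in L^s$ the equation $(\mu+V-\Delta)u=g$ has a unique solution $u=G_{\mu+V}g$ in $L^s$, and
\begin{equation}\label{dom}
|G_{\mu+V}g|\le G_\mu|g|,\qquad G_\mu=(\mu-\Delta)^{-1}.
\end{equation}
The operators $G_{\mu+V}$ are consistent for different $s$, symmetric for the pairing $\int fg$, and positive if $V\ge0$.

The necessity of our conditions will be deduced from the following estimate, where $z=1$ or $z=i$ and $M\ge1$:
\begin{equation}\label{D}
\|\lambda m\,G_{\mu+z\lambda m}\|_{q\to q}\le M\qquad\text{for all }\mu,\lambda>0\text{ with }\lambda\ge M\omega .
\end{equation}

\begin{lem}\label{dual}
If $L_p$ generates a strongly continuous semigroup, then (\ref{D}) holds with $z=1$, $\omega=1$. If the semigroup is analytic, it holds also with $z=i$. One can take $\omega=0$ if the semigroup is bounded, respectively bounded analytic.
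\end{lem}
{\sc Proof.} In each case, if $M$ is large, then $\|\lambda(z\lambda-L_p)^{-1}\|\le M/2$ for the relevant $\lambda$. If $f\in L^p$, $v=(z\lambda-L_p)^{-1}f$ and $u\in C_c^\infty$, then $\int mfu=\int v(z\lambda m-\Delta)u$. Hence, using (\ref{dom}) to estimate $\mu\|u\|_q$,
$$\|\lambda mu\|_q\le \frac M2\|(z\lambda m-\Delta)u\|_q\le M\|(\mu+z\lambda m-\Delta)u\|_q.$$
We conclude by density and Fatou's lemma.\qed

The substitution $a(x)\mapsto\ell^{-2}a(x_0+\ell x)$ preserves (\ref{D}) and $(B_\omega)$ with their constants. It transforms $b_Q$, $\tau(Q)$, $F(Q,t)$ and the inequality in $(T_{p,\omega})$ for $Q=x_0+\ell Q_0$ into the same objects for $Q_0$. We refer to this as scaling.

Directly from the definitions, $\tau(P)\le\ell(P)^2\|m\|_{L^\infty(P)}$ and, for dyadic $P\subset Q$,
\begin{equation}\label{tree}
P\cap F(Q,t)\ \text{ is either empty or equal to }F(P,t).
\end{equation}
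Equality holds if $\tau\le t$ on all dyadic cubes between $P$ and $Q$. The next lemma collects the consequences of $(B_\omega)$.

\begin{lem}\label{tau}
Assume $(B_\omega)$. There are $C,\nu,s_0>0$ with the following properties.
\begin{itemize}
\item[(i)] If $P\subset Q$ are cubes and $\ell(Q)=n\ell(P)$, then $C^{-1}n^{-\nu}\le\tau(P)/\tau(Q)\le Cn^\nu$.
\item[(ii)] $\av{(\tau(Q)e^{b_Q})^{\pm s_0}}{Q}\le C$. In particular, for every $\eps>0$,
$$\frac1{C_\eps\tau(Q)}\le\omega+\frac a{\ell(Q)^2}\le\frac{C_\eps}{\tau(Q)}$$
on $Q$, outside a set of measure at most $\eps|Q|$.
\item[(iii)] If $\omega t\le1/C$, the dyadic cubes with $\tau(Q)\le t<\tau(\hat Q)$ form a Carleson family, uniformly in $t$.
\end{itemize}
\end{lem}
{\sc Proof.} If $n\le2$, then $|b_P-b_Q|\le\log4$ and $|\av{b_Q}{P}-\av{b_Q}{Q}|\le C$. Iteration gives (i). For every $n\ge1$ we have $b_Q=\log(\omega(1-n^{-2})+n^{-2}e^{b_P})$, which is a $1$-Lipschitz function of $b_P$. Thus $b_Q$ has uniformly bounded mean oscillation on the subcubes of $Q$, and (ii) is the John--Nirenberg inequality.

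For a cube as in (iii), $\tau(Q)\simeq t$ by (i). By (ii), if $\omega t$ is small, $\ell(Q)^2\simeq t\,a(x)$ on a subset of $Q$ of measure at least $|Q|/2$. Each point belongs to a bounded number of these subsets, and (iii) follows.\qed

\section{Oscillation of the coefficient}
In this section we show that the resolvent estimate on the real axis implies $(B_\omega)$. Let $u_0=G_1\chi_{Q_0}$ and $e_0=\int_{Q_0}u_0$. For $0\le V\in L^\infty_{loc}$ set
$$E(V)=\max\Big\{2\int_{Q_0}v-\|v\|_{H^1}^2-\int Vv^2:\ v\in H^1(\R^N;\R)\Big\}.$$
The maximum is attained at $u=G_{1+V}\chi_{Q_0}$. We have $0\le u\le u_0\le1$ and
\begin{equation}\label{energy}
E(V)=\int_{Q_0}u=\|u\|_{H^1}^2+\int Vu^2,\qquad e_0-E(V)=\|u-u_0\|_{H^1}^2+\int Vu^2.
\end{equation}

\begin{lem}\label{plateau}
Given $\eps,M>0$ there is $\delta>0$ such that, if $\|Vu\|_q\le M$ and $\eps\le E(V)\le e_0-\eps$, then $E(V/2)\ge E(V)+\delta$.
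\end{lem}
{\sc Proof.} Testing with $u$ gives $E(V/2)\ge E(V)+\frac12\int Vu^2$. If the statement fails, there are $V_n,u_n$ satisfying the assumptions with $\int V_nu_n^2\to0$. Since $(1-\Delta)u_n=\chi_{Q_0}-V_nu_n$, the sequence $(u_n)$ is bounded in $W^{2,q}$. Along a subsequence, $V_nu_n\to h\ge0$ weakly in $L^q$, and $u_n\to u$ weakly in $W^{2,q}$ and almost everywhere. As $0\le u_n\le u_0$, also $u_n\to u$ in $L^p$. Hence $\int hu=0$, that is, $h=0$ a.e. on $\{u>0\}$. On $\{u=0\}$ we have $\Delta u=0$ a.e., because $u\in W^{2,q}$. Therefore
$$(1-\Delta)u=\chi_{Q_0\cap\{u>0\}}.$$
The right hand side is not zero, since $\int_{Q_0}u\ge\eps$. The kernel of $G_1$ is strictly positive, so $u>0$ everywhere and $u=u_0$. This contradicts $\int_{Q_0}u\le e_0-\eps$.\qed

\begin{prop}\label{bmo}
If (\ref{D}) holds with $z=1$, then $(B_\omega)$ holds.
\end{prop}
{\sc Proof.} Replacing $\omega$ with $M\omega$ changes $b_Q$ by at most $\log M$. We may therefore assume that the bound in (\ref{D}) holds for all positive $\lambda\ge\omega$.

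For $Q=x_0+\ell Q_0$ put $E_Q(\lambda)=E(\lambda\ell^2m(x_0+\ell\,\cdot))$. This function is convex and nonincreasing. It tends to $e_0$ as $\lambda\to0$, by the density of $C_c^\infty$ in $H^1$, and to $0$ as $\lambda\to\infty$, since $m$ is bounded below on $Q$. Let $\lambda_Q>0$ be the least $\lambda\ge\omega$ with $E_Q(\lambda)\le e_0/2$. Repeated application of Lemma \ref{plateau} gives, for every small $\eps$, a number $K=K(\eps)>1$ independent of $Q$ such that
\begin{equation}\label{transition}
E_Q(K\lambda_Q)\le\eps,\qquad\text{and}\qquad E_Q(\lambda_Q/K)\ge e_0-\eps\ \text{ if }\lambda_Q>K\omega .
\end{equation}
In each of the following steps we may take $Q=Q_0$, by scaling.

\smallskip
{\it Step 1: $|Q\cap\{e^{b_Q}<\lambda_Q/K(\eps)\}|\le C_N\eps|Q|$.} The set is empty if $\lambda_Q\le K\omega$. Otherwise let $V=\lambda_Qm/K$. On the set in question $V\ge1$, so $(u-u_0)^2+Vu^2\ge u_0^2/2\ge c_N$. Now use (\ref{energy}) and (\ref{transition}).

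\smallskip
{\it Step 2: $|Q\cap\{e^{b_Q}\le C\lambda_Q\}|\ge c|Q|$ for some $C$ and $0<c<1$.} Fix a smooth $0\le\eta\le1$ supported in $Q_0$ with $\int\eta=3/4$. For $V=K\lambda_Qm$ we have $\|u\|_{H^1}^2\le\eps$. Hence, for a fixed small $\eps$,
$$\frac12\le\int\eta-(u,\eta)_{H^1}=\int Vu\eta\le\frac14+M\,|Q_0\cap\{V\ge1/4\}|^{1/p}.$$
Where $V\ge1/4$ we have $\omega+a\le(1+4K)\lambda_Q$, as required.

\smallskip
{\it Step 3: $\lambda_P\simeq\lambda_Q$ if $P$ is one of the $2^N$ children of $Q$.} By homogeneity,
$$E_Q(\lambda)=\sup_{0\ne v\ge0}\frac{(\int_Qv)^2}{\|v\|_{H^1}^2+\lambda\int mv^2}.$$
A change of variables shows that $E_P(\lambda)$ lies between $2^N$ and $2^{N+2}$ times the same supremum with $\int_Pv$ in place of $\int_Q v$. Thus $E_P\le2^{N+2}E_Q$, and (\ref{transition}) gives $\lambda_P\le C\lambda_Q$.

Conversely, fix a small $\eps$. If $\lambda_Q\le K\omega$, then $\lambda_Q\le K\lambda_P$. Otherwise the maximizer $u$ for $V=\lambda_Qm/K$ satisfies $\|u-u_0\|_{H^1}^2\le\eps$, and the choice $v=u$ gives $E_P(\lambda_Q/K)\ge c_N$. The first part of (\ref{transition}), for $P$ and with $c_N/2$ in place of $\eps$, yields $\lambda_Q\le C\lambda_P$.

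\smallskip
{\it Step 4.} We finish with a stopping argument of John--Str\"omberg type \cite{St}. Let $b=b_{Q_0}=\log(\omega+a)$ and $\gamma_P=\log(\omega+\ell(P)^2\lambda_P)$ for dyadic $P\subset Q_0$. Let $\theta=c^2/4$, with $c$ from Step 2. By Steps 1--3 there is $D$ such that $\gamma$ changes by at most $D$ from a cube to a child, and
$$|P\cap\{b\le\gamma_P+D\}|\ge c|P|,\qquad |P\cap\{b<\gamma_P-D\}|\le\theta|P|.$$
In particular $|b-\gamma_P|\le D$ on a subset of $P$ of measure at least $c|P|/2$. Since $b$ is bounded on $Q_0$, it follows that $X=\sup_P\av{|b-\gamma_P|}{P}$ is finite.

Given a dyadic $R\subset Q_0$, select the maximal dyadic $P\subset R$ with $|\gamma_P-\gamma_R|>2D$. If $\gamma_P<\gamma_R-2D$, then $b<\gamma_R-D$ on a fraction at least $c$ of $P$, so these cubes have total measure at most $\theta|R|/c$. If $\gamma_P>\gamma_R+2D$, then $b>\gamma_R+D$ on a fraction at least $1-\theta$ of $P$, so these cubes have total measure at most $(1-c+\theta)|R|$. Altogether the selected cubes have measure at most $(1-c/2)|R|$.

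For each selected cube $|\gamma_P-\gamma_R|\le3D$. At every Lebesgue point of $b$ in the rest of $R$ we have $|b-\gamma_R|\le3D$, since this inequality holds on a fixed fraction of each small dyadic cube containing the point. Hence $X\le3D+(1-c/2)X$, so $X\le6D/c$ and $(B_\omega)$ follows.\qed

\section{Necessity of the testing condition}
We first show that $m$ can be truncated away from $F(Q,t)$, so as to be small on most of every ball, without losing (\ref{D}). In this section $C$ depends only on $N$, the exponents, $M$ and the constant in $(B_\omega)$; the number $K$ may also depend on $\eps$.

\begin{lem}\label{trunc}
Assume $(B_\omega)$ and (\ref{D}), with $z=1$ or $z=i$. For every sufficiently small $\eps>0$ there is $K$ such that, whenever $\omega t\le1/(KM)$, there is a bounded, compactly supported $W\ge0$ satisfying
\begin{itemize}
\item[(a)] $W=m/(Kt)$ on $F=F(Q_0,t)$;
\item[(b)] $|B(x,r)\cap\{W>\eps r^{-2}\}|\le C\eps r^N$ for all $x\in\R^N$, $0<r\le1$;
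\item[(c)] $\|WG_{\mu+zW}\|_{q\to q}\le3M$ for all $\mu\ge1$.
\end{itemize}
\end{lem}
{\sc Proof.} We may suppose $F\ne\emptyset$. Let $y\in F$ and $0<r\le3/\eps$. The cube $R$ of centre $y$ and side $2r$ contains a dyadic $P$ with $y\in P\subset Q_0$ and $\ell(P)\ge\frac12\min\{r,1\}$. By Lemma \ref{tau}(i), $\tau(R)\le C_\eps t$. By Lemma \ref{tau}(ii), if $K$ is large and $\omega t\le1/K$,
\begin{equation}\label{density}
|B(y,r)\cap\{r^2m>\eps Kt\}|\le\eps r^N,\qquad 0<r\le3/\eps .
\end{equation}
By continuity this holds for all $y\in\ov F$. Let $d={\rm dist}(\cdot,F)$ and
$$A=\{d<1/\eps,\ d^2m\le\eps Kt\},\qquad W=\frac{m}{Kt}\chi_A .$$
Then (a) holds and $d^2W\le\eps$. The set in (b) is empty if $d(x)\ge2r$. Otherwise $B(x,r)\subset B(y,3r)$ for some $y\in\ov F$, and (b) follows from (\ref{density}).

Next we prove that, for $\mu\ge1$ and $v\in W^{2,p}$,
\begin{equation}\label{small}
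\|v\|_{L^p(A^c)}\le C\eps^{1/p}\|v\|_p+C\|d^2(\mu-\Delta)v\|_p .
\end{equation}
Let $r=d(x)/2>0$, $B=B(x,r)$ and $B'=B(x,r/2)$, so that $r<d<3r$ on $B$. Write $v=v_1+v_2$ with $v_1=G_\mu(\chi_B(\mu-\Delta)v)$. Comparison with the Newtonian kernel gives $\|v_1\|_{L^p(B)}\le Cr^2\|(\mu-\Delta)v\|_{L^p(B)}$. Since $\Delta v_2=\mu v_2$ in $B$, for $y\in B'$ we have the mean value formula
$$\av{v_2}{B(y,r/2)}=v_2(y)\,\av{\cosh(\sqrt\mu\,x_1)}{B(0,r/2)} .$$
Thus $\sup_{B'}|v_2|\le C(1+r^2)^{-1}\av{|v_2|}{B}$, and
$$\|v\|_{L^p(B'\setminus A)}\le\frac C{1+r^2}\Big(\frac{|B\setminus A|}{|B|}\Big)^{1/p}\|v\|_{L^p(B)}+C\|d^2(\mu-\Delta)v\|_{L^p(B)}.$$
If $3r\le1/\eps$, then $|B\setminus A|\le C\eps|B|$, by (\ref{density}) with radius $3r$. If not, $(1+r^2)^{-1}\le9\eps^2$. Summing the $p$-th powers over a Whitney covering of $\{d>0\}\supset A^c$ by balls $B'$, with bounded overlap of the balls $B$, we obtain (\ref{small}).

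Finally let $f\in L^p$, $v=G_{\mu+zW}(zWf)$ and $\lambda=1/(Kt)\ge M\omega$. Then
$$(\mu-\Delta)v=zW(f-v),\qquad(\mu+z\lambda m-\Delta)v=z\lambda m(f\chi_A+v\chi_{A^c}).$$
We test the second equation with $u\in C_c^\infty$, and use (\ref{D}) and the density of $(\mu+z\lambda m-\Delta)C_c^\infty$ in $L^q$. This gives $\|v\|_p\le M(\|f\|_p+\|v\|_{L^p(A^c)})$. By (\ref{small}), the first equation and $d^2W\le\eps$,
$$\|v\|_p\le M\|f\|_p+C\eps^{1/p}(\|v\|_p+\|f\|_p).$$
For small $\eps$ we get $\|v\|_p\le3M\|f\|_p$, which is dual to (c).\qed

\begin{prop}\label{nec}
Assume $(B_\omega)$.
\begin{itemize}
\item[(i)] If (\ref{D}) holds with $z=i$, then $(T_{p,\omega})$ holds.
\item[(ii)] If (\ref{D}) holds with $z=1$, then $(T_{r,\omega})$ holds for all $p<r<\infty$.
\end{itemize}
\end{prop}
{\sc Proof.} Put $r=p$, $\Lambda=7M$ in case (i), and $\Lambda=1$ in case (ii). By scaling it suffices to consider $Q_0$. Let $W$ be given by Lemma \ref{trunc}. We claim that, if $\eps$ is small enough independently of $t$,
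\begin{equation}\label{claim}
\|WG_1\|_{r'\to r'}\le\Lambda .
\end{equation}
By duality and (a), this gives $\|G_1(m\chi_Ff)\|_r\le\Lambda Kt\|f\|_r$. The kernel of $G_1$ is at least $c|x-y|^{2-N}$ on $Q_0\times Q_0$, so the choice $f=m^{r'-1}\chi_F$ proves $(T_{r,\omega})$.

Suppose that (\ref{claim}) fails. The norm $\|WG_\mu\|_{r'\to r'}$ is continuous in $\mu$ and at most $\|W\|_\infty/\mu$, so it equals $\Lambda$ for some $\mu>1$. Replace $W$ with $\mu^{-1}W(\cdot/\sqrt\mu)$. Properties (b) and (c) are preserved, and now
\begin{equation}\label{equal}
\|WG_1\|_{r'\to r'}=\Lambda .
\end{equation}
Applying $\|Wv\|_{r'}\le\Lambda\|(1-\Delta)v\|_{r'}$ to cut-off functions, and then using (b) and H\"older's inequality, we obtain
\begin{equation}\label{morrey}
[W]_{2,r'}\le C,\qquad [W]_{2,s}\le C\eps^{1/s-1/r'}\quad(1\le s<r').
\end{equation}

\smallskip
{\it Case (i).} Here $r'=q$. Let $\psi=G_1W$, $h=\psi+|\nabla\psi|$ and $\kappa=[W]_{2,1}\le C\eps^{1/p}$. We have
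$$h(x)\le C\int|x-y|^{1-N}e^{-|x-y|/2}W(y)\,dy .$$
Let $B$ be a ball of radius $\rho\le1$ and $x\in B$. Splitting the integral at $|x-y|=\delta\le\rho$, as in Hedberg's inequality \cite{He}, we find $h(x)\le C(\delta\,\HL(W\chi_{2B})(x)+\kappa/\delta)$. Minimizing over $\delta$ gives
$$h^2\le C\big(\kappa\,\HL(W\chi_{2B})+\kappa^2\rho^{-2}\big)\quad\text{on }B.$$
By the maximal theorem in $L^q$ and (\ref{morrey}), $[h]_{1,2q}\le C\eps^{1/(2p)}$. Proposition \ref{FP} then gives
\begin{equation}\label{mult}
\|hw\|_q\le C\eps^{1/(2p)}\|w\|_{W^{1,q}},\qquad w\in W^{1,q}.
\end{equation}
Let $v\in C_c^\infty$ and $u=e^{-i\psi}v$. Since $\psi\in W^{2,s}$ for all $1<s<\infty$, we have $u\in W^{2,q}$. From $\Delta\psi=\psi-W$ we compute
$$(1+iW-\Delta)u=e^{-i\psi}(1-\Delta)v+i\psi u+i\nabla\psi\cdot(e^{-i\psi}\nabla v+\nabla u).$$
Put $X=\|(1+iW-\Delta)u\|_q$ and $Y=\|(1-\Delta)v\|_q$. By (c), $\|Wu\|_q\le3MX$. Hence $\|u\|_{W^{2,q}}\le CX$, while $\|v\|_{W^{2,q}}\le CY$. The identity above and (\ref{mult}) yield
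$$X\le Y+C\eps^{1/(2p)}(X+Y).$$
For small $\eps$ we get $X\le2Y$, and so $\|Wv\|_q=\|Wu\|_q\le6MY$. Thus $\|WG_1\|_{q\to q}\le6M$, contradicting (\ref{equal}).

\smallskip
{\it Case (ii).} Fix $1<s_1<s<r'$. By (\ref{dom}), Proposition \ref{FP} and (\ref{morrey}),
$$\|WG_{1+W}\|_{s_1\to s_1}\le C\eps^{1/s-1/r'}.$$
Since $s_1<r'<q$, interpolation with (c) gives $\|WG_{1+W}\|_{r'\to r'}\le1/4$ for small $\eps$. The identity $WG_1=WG_{1+W}(I+WG_1)$ and (\ref{equal}) now imply $1\le1/2$, a contradiction.\qed

\section{Solvability in $L^p$}\label{solv}
Throughout this section we assume $(B_\omega)$ and $(T_{p,\omega})$, and we solve $\lambda u-Lu=f$. The testing condition is used only to bound the operators
$$S_tg=m\sum_{P\ \rm dyadic}\ell(P)^2\av{g}{P}\,\chi_{F(P,t)},\qquad g\ge0 .$$
We need the dyadic Carleson embedding theorem. If $\sigma$ is a locally finite measure, $\alpha_P\ge0$ and $\sum_{P\subset R}\alpha_P\le A\sigma(R)$ for all dyadic $R$, then
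$$\sum_P\alpha_P\Big(\frac1{\sigma(P)}\int_P|f|\,d\sigma\Big)^s\le (s')^sA\int|f|^sd\sigma,\qquad1<s<\infty .$$

\begin{lem}\label{St}
There is $C$ such that $\|S_tg\|_q\le Ct\|g\|_q$ whenever $\omega t\le1/C$.
\end{lem}
{\sc Proof.} Let $0\le f\in L^p$ and $c_P=\ell(P)^{2-N}\int_{F(P,t)}mf$, so that
$$\int fS_tg=\sum_Pc_P|P|\av{g}{P}.$$
By monotone convergence we may consider only cubes of side at most $2^n$. Call $Q$ a top cube if $\tau(Q)\le t$ and either $\ell(Q)=2^n$ or $\tau(\hat Q)>t$. The top cubes form a Carleson family by Lemma \ref{tau}(iii), and their sets $F(Q,t)$ are pairwise disjoint. If $c_P\ne0$, there is a smallest top cube $Q\supset P$, and $\tau\le t$ on all dyadic cubes between $P$ and $Q$.

Fix a top cube $Q$ and let $d\sigma=m^q\chi_{F(Q,t)}dx$. For dyadic $R\subset Q$, (\ref{tree}) and $(T_{p,\omega})$ give
\begin{align*}
\sum_{P\subset R}|P|\big(\ell(P)^{2-N}\sigma(P)\big)^p&\le\int_R\Big(\sum_{x\in P\subset R}\ell(P)^{2-N}\sigma(P)\Big)^pdx\\
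&\le C\int_R\Big(\int_R\frac{d\sigma(y)}{|x-y|^{N-2}}\Big)^pdx\le Ct^p\sigma(R).
\end{align*}
We apply the embedding theorem to $fm^{1-q}$, noting that $\int(fm^{1-q})^pd\sigma=\int_{F(Q,t)}f^p$, and sum over the top cubes. This gives
\begin{equation}\label{cp}
\sum_Pc_P^p|P|\le Ct^p\|f\|_p^p .
\end{equation}

Define the principal cubes of $g$ as usual: start from the cubes of side $2^n$, and within each principal cube select the maximal dyadic subcubes on which the mean of $g$ is more than twice as large. They form a Carleson family. So does the union $\mathcal S$ of the principal and the top cubes.

If $c_P\ne0$, let $R$ be the smallest element of $\mathcal S$ containing $P$. Then $F(P,t)=P\cap F(R,t)$. Moreover $\av{g}{P}\le2\av{\HL g}{R}$, since the smallest principal cube containing $P$ contains $R$. The sum of $c_P|P|$ over the cubes associated with a given $R$ is at most
$$\sum_{P\subset R}\ell(P)^2\int_{P\cap F(R,t)}mf=\frac43c_R|R| .$$
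By H\"older's inequality, (\ref{cp}) and the embedding theorem for Lebesgue measure,
$$\sum_Pc_P|P|\av{g}{P}\le\frac83\sum_{R\in\mathcal S}c_R|R|\av{\HL g}{R}\le Ct\|f\|_p\|\HL g\|_q .$$
The maximal theorem completes the proof.\qed

Let $\Omega$ be a ball and ${\rm Re}\,\lambda\ge0$. For bounded $g$, let $\Gamma g$ be the solution in $H^1_0(\Omega)$ of $\lambda mu-\Delta u=g$ in $\Omega$, extended by zero. It exists by the Lax--Milgram lemma, belongs to $W^{2,s}(\Omega)$ for all $s<\infty$, and is continuous on $\R^N$. The operator $\Gamma$ is symmetric for the pairing $\int fg$, and positive if $\lambda>0$. By Kato's inequality and the maximum principle,
\begin{equation}\label{newton}
|\Gamma g(y)|\le C_N\int\frac{|g(x)|}{|x-y|^{N-2}}\,dx .
\end{equation}
The next lemma adapts to complex potentials the improved Fefferman--Phong inequality of \cite[Section 2]{AB}. Its constants do not depend on $\Omega$, $\lambda$ or $Q$.

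\begin{lem}\label{decay}
If $g=0$ on $3Q$ and $w=\Gamma g$, then for every $s>0$
$$\sup_Q|w|\le C_s(1+|\lambda|\tau(Q))^{-1/\nu}\av{|w|^s}{3Q}^{1/s}.$$
\end{lem}
{\sc Proof.} In the interior of $3Q$ the function $|w|$ is continuous and is subharmonic where it does not vanish, so it is subharmonic. The mean value inequality for nonnegative subharmonic functions holds with any positive exponent (see \cite[Section 5]{AB}). Thus
$$\sup_Q|w|\le C\av{|w|^2}{\frac32Q}^{1/2},\qquad\sup_{2Q}|w|\le C_s\av{|w|^s}{3Q}^{1/s}.$$
In particular we may assume that $|\lambda|\tau(Q)$ is large.

By Lemma \ref{tau}(i) we can divide $2Q$ into $n^N$ equal cubes $R$ with $|\lambda|\tau(R)\ge1$, where $n\ge c(|\lambda|\tau(Q))^{1/\nu}$. By Lemma \ref{tau}(ii), $|\lambda|m\ge c\,\ell(R)^{-2}$ on half of each $R$. Poincar\'e's inequality on these cubes gives
$$n^2\ell(Q)^{-2}\int_{2Q}|v|^2\le C\int_{2Q}\big(|\nabla v|^2+|\lambda|m|v|^2\big),\qquad v\in H^1 .$$
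Let $\eta$ be a real cut-off function equal to $1$ on $\frac32Q$ and supported in $2Q$, with $|\nabla\eta|\le C/\ell(Q)$. Testing the equation with $\eta^2\ov w$, we get
$$\int\eta^2|\nabla w|^2+\lambda\int m\eta^2|w|^2=-2\int\eta\ov w\,\nabla\eta\cdot\nabla w .$$
Since $|X+\lambda Y|\ge(X+|\lambda|Y)/\sqrt2$ for $X,Y\ge0$, it follows that
$$\int\big(|\nabla(\eta w)|^2+|\lambda|m|\eta w|^2\big)\le C\ell(Q)^{-2}\int_{2Q}|w|^2.$$
Taking $v=\eta w$ we obtain $\av{|w|^2}{\frac32Q}\le Cn^{-2}\sup_{2Q}|w|^2$, and the lemma follows.\qed

\begin{teo}\label{res}
Assume $(B_\omega)$ and $(T_{p,\omega})$. There is $C$ such that $\lambda-L_p$ is invertible and $\|(\lambda-L_p)^{-1}\|\le C/|\lambda|$ whenever $\lambda\ne0$, ${\rm Re}\,\lambda\ge0$ and $|\lambda|\ge C\omega$. For real $\lambda$ the inverse is positive.
\end{teo}
{\sc Proof.} Let $t=K/|\lambda|$, where $K\ge1$ will be chosen below, and assume that $\omega t$ is as small as Lemma \ref{St} requires. Let $g$ be bounded and supported in $\ov\Omega$, and $u=\Gamma g$. We show that
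\begin{equation}\label{point}
m|u|\le C\,S_t(\HL g)+CK^{-1/\nu}t^{-1}S_t(\HL(mu)),
\end{equation}
with $C$ independent of $K,\lambda,\Omega$.

Fix $y$. For every dyadic $Q\ni y$, (\ref{newton}) gives
\begin{equation}\label{near}
|\Gamma(g\chi_{3Q})(y)|\le C\sum_{y\in P\subset Q}\ell(P)^2\av{|g|}{3P}\le C\sum_{y\in P\subset Q}\ell(P)^2\av{\HL g}{P}.
\end{equation}
If $y\in F(Q,t)$, the last sum multiplied by $m(y)$ is at most $S_t(\HL g)(y)$. If $y\in F(Q,t)$ for every dyadic $Q\ni y$, we choose $Q$ with $3Q\supset\ov\Omega$ and (\ref{point}) follows.

Otherwise there is a largest dyadic $Q$ with $y\in F(Q,t)$, because $\tau(P)\to0$ as $P$ shrinks to $y$. For this cube $\tau(Q)\le t<\tau(\hat Q)$, so $\tau(Q)\simeq\tau(3Q)\simeq t$. It remains to estimate $w=u-\Gamma(g\chi_{3Q})$ at $y$. Let $1/s=1+1/s_0$. By H\"older's inequality and Lemma \ref{tau}(ii),
$$\av{|u|^s}{3Q}^{1/s}\le\av{a^{s_0}}{3Q}^{1/s_0}\av{m|u|}{3Q}\le C\ell(Q)^2t^{-1}\av{m|u|}{3Q}.$$
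Also $\av{|\Gamma(g\chi_{3Q})|}{3Q}\le C\ell(Q)^2\av{|g|}{3Q}$ by (\ref{newton}). Lemma \ref{decay} therefore gives
$$|w(y)|\le CK^{-1/\nu}\ell(Q)^2\av{t^{-1}\HL(mu)+\HL g}{Q}.$$
Since $y\in F(Q,t)$, this and (\ref{near}) prove (\ref{point}).

By (\ref{point}) and Lemma \ref{St},
$$\|mu\|_q\le Ct\|g\|_q+CK^{-1/\nu}\|mu\|_q .$$
The norm $\|mu\|_q$ is finite because $\Omega$ is bounded. Fixing $K$ large, we obtain $\|m\Gamma g\|_q\le C|\lambda|^{-1}\|g\|_q$ for $|\lambda|\ge C\omega$. By symmetry,
$$\|\Gamma(mf)\|_p\le C|\lambda|^{-1}\|f\|_p$$
for bounded, compactly supported $f$.

As $\Omega$ increases to $\R^N$, a subsequence of the functions $\Gamma(mf)$ converges weakly in $L^p$ to a distributional solution $v$ of $\lambda mv-\Delta v=mf$, which satisfies the same bound. By local regularity $v\in D_{p,max}(L)$ and $\lambda v-Lv=f$. Moreover $v\ge0$ if $\lambda>0$ and $f\ge0$. Since $\lambda-L_p$ is closed and injective, the theorem follows by density.\qed

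\section{Sectoriality in $L^p$}
We can now prove the characterization announced in the introduction.

\begin{teo}\label{main}
Let $N\ge3$, $1<p<\infty$, and let $a>0$ satisfy $a,1/a\in L^\infty_{loc}(\R^N)$.
\begin{itemize}
\item[(i)] $L_p$ generates an analytic semigroup if and only if $(B_1)$ and $(T_{p,1})$ hold. The semigroup is then positive.
\item[(ii)] $L_p$ generates a bounded analytic semigroup if and only if $\log a\in BMO$ and $(T_{p,0})$ holds.
\item[(iii)] If $L_p$ generates a (bounded) strongly continuous semigroup, then $L_r$ generates a (bounded) analytic semigroup for every $p<r<\infty$.
\end{itemize}
\end{teo}
{\sc Proof.} The conditions in (i) and (ii) are necessary by Lemma \ref{dual}, Proposition \ref{bmo} and Proposition \ref{nec}(i). They are sufficient by Theorem \ref{res} and the resolvent characterization of analytic semigroups, see \cite[Section II.4.a]{EN}. Positivity follows from that of the resolvent. In (iii), Lemma \ref{dual}, Proposition \ref{bmo} and Proposition \ref{nec}(ii) give $(B_\omega)$ and $(T_{r,\omega})$ with $\omega=1$, or with $\omega=0$ in the bounded case. Now apply (i) or (ii).\qed

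Except at one exponent, the testing condition can be replaced by a simpler inequality of reverse H\"older type. We say that $(R_{p,\omega})$ holds if, for some $C$, all dyadic $Q$ and all $t>0$ with $\omega t\le1/C$,
\begin{equation}\tag{$R_{p,\omega}$}
\Big(\frac1{|Q|}\int_{F(Q,t)}a^{-p'}\Big)^{1/p'}\le\frac{Ct}{\ell(Q)^2}.
\end{equation}

\begin{lem}\label{RT}
$(T_{p,\omega})$ implies $(R_{p,\omega})$, and $(R_{p,\omega})$ implies $(T_{r,\omega})$ for $p<r<\infty$.
\end{lem}
{\sc Proof.} The first implication follows from $|x-y|\le\sqrt N\ell(Q)$. For the second, scale $Q$ to $Q_0$ and let $W=m\chi_{F(Q_0,t)}$. The intersection of $Q_0$ with a ball of radius $\rho\le1$ is covered by a bounded number of dyadic subcubes of $Q_0$ of side comparable to $\rho$. Hence (\ref{tree}) and $(R_{p,\omega})$ give $[W]_{2,p'}\le Ct$. By Proposition \ref{FP}, $\|WG_1\|_{r'\to r'}\le Ct$. We conclude as after (\ref{claim}).\qed

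\begin{cor}\label{critical}
Let $p_0\in[1,\infty]$ be the infimum of the exponents $p>1$ for which $(R_{p,1})$ holds, with $p_0=\infty$ if there is none or if $(B_1)$ fails. Then $L_p$ generates an analytic semigroup if $p_0<p<\infty$, and does not generate a strongly continuous semigroup if $1<p<p_0$.
\end{cor}
{\sc Proof.} If $p>p_0$, apply Lemma \ref{RT} and Theorem \ref{main}(i). If $L_p$ is a generator, then Theorem \ref{main} and Lemma \ref{RT} give $(B_1)$ and $(R_{r,1})$ for all $r>p$, so that $p_0\le p$.\qed

\section{Radial coefficients and other examples}\label{examples}
Let $1\le n\le N$, $x'=(x_1,\dots,x_n)$ and $\zeta(x)=1+|x'|$. We first consider coefficients such that
\begin{equation}\label{annuli}
a(x)\le Ca(y)\qquad\text{whenever}\quad\tfrac12\le\zeta(x)/\zeta(y)\le2 .
\end{equation}
For $n=N$ this class contains the coefficients of \cite{MS1,MS2}. It also contains coefficients which oscillate between two different powers of $|x|$.

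\begin{prop}\label{dyadic}
Assume (\ref{annuli}).
\begin{itemize}
\item[(i)] If $n\ge3$ and $p>n/(n-2)$, then $L_p$ generates a bounded analytic semigroup.
\item[(ii)] Suppose that $a(x)/|x'|^2\to\infty$ as $|x'|\to\infty$. Then $p_0=n/(n-2)$ if $n\ge3$, and $p_0=\infty$ if $n\le2$. If $n=N$, then $L_{p_0}$ does not generate an analytic semigroup.
\end{itemize}
\end{prop}
{\sc Proof.} By (\ref{annuli}), $\log a=\Phi(\log\zeta)+O(1)$ with $\Phi$ Lipschitz. For a cube $P$ let $\zeta_P=\sup_P\zeta\ge\ell(P)/2$. On $P$ we have $1\le\zeta_P/\zeta\le1+\sqrt N\ell(P)/|x_1|$. Therefore
\begin{equation}\label{mean}
\av{\,|\log a-\Phi(\log\zeta_P)|\,}{P}\le C,
\end{equation}
and $\log a\in BMO$.

(i) Take $\omega=0$ and $y\in F(Q,t)$. There is a dyadic $P$ with $y\in P\subset Q$ and $\ell(P)\simeq\min\{\ell(Q),\zeta(y)\}$ on which $a\simeq a(y)$. From $\tau(P)\le t$ we get
$$m(y)\le Ct\big(\ell(Q)^{-2}+|y'|^{-2}\big).$$
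Hence $(R_{p,0})$ holds whenever $2p'<n$. This range of $p$ is open, so Lemma \ref{RT} and Theorem \ref{main}(ii) apply.

(ii) Take $\omega=1$. By (\ref{mean}), $\tau(P)\le C\zeta_P^2e^{-\Phi(\log\zeta_P)}$, which tends to $0$ as $\zeta_P\to\infty$. Thus for every $t>0$ there is $\rho$ such that $F(Q,t)\supset Q\cap\{|x'|>\rho\}$ for all dyadic $Q$. Fix $t$ and let $Q=[0,\ell)^N$, $\ell=2^k\to\infty$. Then $\int_{F(Q,t)}a^{-p'}\ge c\,\ell^{N-n}$, so $(R_{p,1})$ requires $2p'\le n$. Together with (i) this determines $p_0$.

If $n=N$ and $p=N/(N-2)$, the left hand side of $(T_{p,1})$ is at least $c\int_Q(1+|x|)^{-N}dx$, which tends to infinity. If $(T_{p,1})$ held, its right hand side would stay bounded by $(R_{p,1})$. Hence it fails.\qed

For radial increasing coefficients the criterion takes a simple form.

\begin{teo}\label{radial}
Let $a(x)\simeq\phi(|x|)$, where $\phi$ is positive and nondecreasing on $[0,\infty)$ and $\phi(\rho)/\rho^2\to\infty$ as $\rho\to\infty$. Then $L_p$ generates an analytic semigroup if and only if
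$$p>\frac N{N-2}\qquad\text{and}\qquad\sup_{\rho\ge1}\frac{\phi(2\rho)}{\phi(\rho)}<\infty .$$
If the supremum is infinite, as for $a=e^{|x|}$, then $L_p$ generates a strongly continuous semigroup for no $1<p<\infty$.
\end{teo}
{\sc Proof.} If the supremum is finite, then (\ref{annuli}) holds with $n=N$ and Proposition \ref{dyadic} applies. If some $L_p$ is a generator, then $(B_1)$ holds. The sets $\{|x|<\rho\}$ and $\{2\rho<|x|<4\rho\}$ occupy fixed fractions of $Q=[-4\rho,4\rho)^N$. Comparing the means of $b_Q$ on them, we obtain $1+\phi(2\rho)/\rho^2\le C(1+\phi(\rho)/\rho^2)$. Since $\phi(\rho)\ge c\rho^2$ for $\rho\ge1$, the supremum is finite.\qed

\begin{os}{\rm
Generation may fail for a polynomial which grows superquadratically in every direction. Let $a=(1+|x|^2)^2(1+x_1^2)$ and $Q=[0,\ell)\times[\ell,2\ell)^{N-1}$, $\ell=2^k\to\infty$. On $Q$ we have $a\simeq\ell^4(1+x_1^2)$. Hence $\tau(P)\le C\ell^{-4}$ for all $P\subset Q$, and $F(Q,t)=Q$ for $t=C\ell^{-4}$. The left hand side of $(R_{p,1})$ is at least $ct\ell^{-1/p'}$, while the right hand side is $Ct\ell^{-2}$. Thus $p_0=\infty$.}
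\end{os}

\begin{os}{\rm
One cannot take $r=p$ in Theorem \ref{main}(iii). Let $p=N/(N-2)$, $h=(1+|x|^2)^{1-N/2}$, $k=\log(e+|x|^2)$ and
$$a=h^{1-p}k=(1+|x|^2)\log(e+|x|^2).$$
Then $Lh\le0$ and $Lk\le2Nk$. For $\lambda>2N$ the maximum principle gives $\Gamma(mh)\le h/\lambda$ and $\Gamma(mk)\le k/(\lambda-2N)$. By H\"older's inequality, $|\Gamma(mf)|^p\le\Gamma(mh)^{p-1}\Gamma(m|f|^ph^{1-p})$. Since $h^{p-1}=mk$ and $\Gamma$ is symmetric,
$$\int|\Gamma(mf)|^p\le\lambda^{1-p}\int\Gamma(mk)\,\frac{|f|^p}{k}\le(\lambda-2N)^{-p}\int|f|^p .$$
Letting $\Omega$ increase to $\R^N$ as in Theorem \ref{res} and applying the Hille--Yosida theorem, we see that $L_p$ generates a strongly continuous semigroup. By Proposition \ref{dyadic}(ii) it is not analytic.}
\end{os}

\section*{Appendix}
\setcounter{lem}{0}
\renewcommand{\thelem}{A.\arabic{lem}}
The following local form of the Fefferman--Phong inequality \cite{Fe} is well known. We include its short derivation from the theorem of Muckenhoupt and Wheeden.

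\begin{prop}\label{FP}
Let $k\in\{1,2\}$ and $1<r<s<\infty$. Then
$$\|hv\|_r\le C[h]_{k,s}\|v\|_{W^{k,r}},\qquad v\in W^{k,r}(\R^N).$$
\end{prop}
{\sc Proof.} The positive operator $J_k=(1-\Delta)^{-k/2}$ is an isomorphism of $L^r$ onto $W^{k,r}$. By duality it suffices to prove that $\|J_k(hf)\|_{r'}\le C[h]_{k,s}\|f\|_{r'}$ for $h,f\ge0$. Since $0<k<N$, the Muckenhoupt--Wheeden inequality for Bessel potentials \cite[Section 3.6]{AH} states that
$$\|J_kg\|_{r'}\le C\Big\|\sup_{0<\rho\le1}\rho^k\av{g}{B(\cdot,\rho)}\Big\|_{r'},\qquad g\ge0 .$$
For $g=hf$, H\"older's inequality bounds the supremum by $C[h]_{k,s}(\HL(f^{s'}))^{1/s'}$. As $s'<r'$, the maximal theorem gives the result.\qed

\begin{thebibliography}{99}
\bibitem{AH} {\sc D.R. Adams, L.I. Hedberg}, {\em Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{AB} {\sc P. Auscher, B. Ben Ali}, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, {\em Ann. Inst. Fourier} {\bf 57} (2007); arXiv:math/0605047.
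\bibitem{BGRT} {\sc S.E. Boutiah, F. Gregorio, A. Rhandi, C. Tacelli}, Elliptic operators with unbounded diffusion, drift and potential terms, arXiv:1705.08007.
\bibitem{CRT} {\sc A. Canale, A. Rhandi, C. Tacelli}, Schr\"odinger type operators with unbounded diffusion and potential terms, arXiv:1406.0316.
\bibitem{EN} {\sc K.-J. Engel, R. Nagel}, {\em One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{Fe} {\sc C. Fefferman}, The uncertainty principle, {\em Bull. Amer. Math. Soc.} {\bf 9} (1983), 129--206.
\bibitem{FL} {\sc S. Fornaro, L. Lorenzi}, Generation results for elliptic operators with unbounded diffusion coefficients in $L^p$- and $C_b$-spaces, {\em Discrete Contin. Dyn. Syst.} {\bf 18} (2007), 747--772.
\bibitem{He} {\sc L.I. Hedberg}, On certain convolution inequalities, {\em Proc. Amer. Math. Soc.} {\bf 36} (1972), 505--510.
\bibitem{Ka} {\sc T. Kato}, Schr\"odinger operators with singular potentials, {\em Israel J. Math.} {\bf 13} (1972), 135--148.
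\bibitem{KS} {\sc R. Kerman, E. Sawyer}, The trace inequality and eigenvalue estimates for Schr\"odinger operators, {\em Ann. Inst. Fourier} {\bf 36} (1986), 207--228.
\bibitem{MN} {\sc A. McIntosh, A. Nahmod}, Heat kernel estimates and functional calculi of $-b\Delta$, {\em Math. Scand.} {\bf 87} (2000), 287--319.
\bibitem{MOSS} {\sc G. Metafune, N. Okazawa, M. Sobajima, C. Spina}, Scale invariant elliptic operators with singular coefficients, arXiv:1405.5657.
\bibitem{MS1} {\sc G. Metafune, C. Spina}, Elliptic operators with unbounded diffusion coefficients in $L^p$ spaces, preprint (2010), arXiv:1009.1489.
\bibitem{MS2} {\sc G. Metafune, C. Spina}, Elliptic operators with unbounded diffusion coefficients in $L^p$ spaces, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 11} (2012), 303--340.
\bibitem{MST} {\sc G. Metafune, C. Spina, C. Tacelli}, Elliptic operators with unbounded diffusion and drift coefficients in $L^p$ spaces, {\em Adv. Differential Equations} {\bf 19} (2014), 473--526.
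\bibitem{Pe} {\sc M.A. Perelmuter}, $L^1$-analyticity of divergence-form diffusion semigroups: four examples, arXiv:2612.11616.
\bibitem{Sh} {\sc Z. Shen}, $L^p$ estimates for Schr\"odinger operators with certain potentials, {\em Ann. Inst. Fourier} {\bf 45} (1995), 513--546.
\bibitem{SS} {\sc M. Sobajima, C. Spina}, Second order elliptic operators with diffusion coefficients growing as $|x|^\alpha$ at infinity, {\em Forum Math.} {\bf 28} (2016).
\bibitem{St} {\sc J.-O. Str\"omberg}, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, {\em Indiana Univ. Math. J.} {\bf 28} (1979), 511--544.
\end{thebibliography}

\end{document}
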